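\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assume}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\dist}{\operatorname{dist}}

\title{Discontinuous Galerkin Isogeometric Analysis across Gaps\\ Wider than the Mesh Size: Sharp Error Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a discontinuous Galerkin (dG) isogeometric scheme for diffusion problems on two B-spline patches separated by an unmeshed gap of width $d_g$. The scheme has no unknowns in the gap and reads the source term on the patches only. Its numerical flux comes from Lagrange extrapolation with nodes spaced in proportion to the local gap width. For splines of degree $k$ and solutions that are piecewise in $W^{l,p}$, we prove the error bound $h^{\min\{k,\delta\}}+d_g^{\sigma}$, where $\delta=l-1+d/2-d/p$ and $\sigma=\min\{l-1-1/p,\delta\}$. No relation between $d_g$ and the mesh size $h$ is assumed. Explicit examples show that no method using the same spaces and data satisfies a better bound. For smooth solutions and $d_g=h^\lambda$, the optimal order $k$ is reached for every $\lambda>0$. Earlier results require $\lambda\ge k+1/2$ for Taylor-based dG fluxes and $\lambda\ge1$ for high-order extension methods. For analytic solutions, we obtain convergence of nearly optimal order even if a small gap is kept fixed.
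\end{abstract}

\section{Introduction}

In Isogeometric Analysis (IgA), a domain $\Omega\subset\R^d$, $d\in\{2,3\}$, is usually described by several B-spline patches. When the segmentation that produces these patches is not watertight, a gap region $\Omega_g$ is left between them. It carries neither a mesh nor basis functions. For the model problem
\begin{equation}\label{pde}
-\operatorname{div}(\rho\nabla u)=f\ \text{ in }\Omega,\qquad u=u_D\ \text{ on }\partial\Omega,
\end{equation}
with piecewise constant $\rho>0$, we ask how wide the gap may be before the order of convergence drops.

Hofer, Langer and Toulopoulos \cite{HLT} coupled two patches across a gap by dG fluxes derived from Taylor expansions. Their scheme uses the spline spaces of the patches and the values of $f$ on the patches. Suppose that $u$ is piecewise in $W^{l,p}$, that the spline degree is $k\ge l$, and that the gap distance is $d_g=h^\lambda$ with $\lambda\ge1$. Their main theorem bounds the error by a multiple of $h^\delta+h^\beta$, where
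\[
\delta=l-1+\frac d2-\frac dp,\qquad\text{and }\ \beta=\lambda-\frac12\ \text{ for }p=2 .
\]
For smooth solutions, order $k$ thus requires $\lambda\ge k+1/2$, and a gap of width $h$ leaves only order $1/2$. Their experiments show that their flux does suffer this loss. The same threshold appears in the extension to overlaps and several patches \cite{HLT2}.

We keep the spaces and the data of \cite{HLT} and change the coupling. Along each segment that crosses the gap, we extrapolate the discrete function from $m+1$ points of the patch. Their spacing is tied to the length of the segment and not to $h$. This extrapolation is stable for any ratio $d_g/h$, and its degree $m$ is not limited by $k$. Our main result, Theorem~\ref{main}, is
\begin{equation}\label{intro}
\|u-\tilde u_h\|_{dG}\le C\big(h^{\min\{k,\delta\}}+d_g^{\,\sigma}\big)\|u\|_{l,p},
\qquad \sigma=\min\Big\{l-1-\frac1p,\ \delta\Big\},
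\end{equation}
where $\tilde u_h$ is the discrete solution together with its continuation into the gap. The estimate holds without any relation between $d_g$ and $h$ or between $k$ and $l$. The interface and the gap profile need only be Lipschitz. Three further results complete the picture.
\begin{itemize}
\item Both terms in \eqref{intro} are unavoidable for any method with the same spaces and data (Theorem~\ref{lower}).
\item If $f$ may also be evaluated in the gap, $d_g^\sigma$ improves to $d_g^\delta$. The gap term then disappears in the whole range $\lambda\ge1$ of \cite{HLT}.
\item For analytic solutions and a small \emph{fixed} gap, the scheme converges with order $k-O(1/|\log d_g|)$ (Theorem~\ref{fixed}).
\end{itemize}
The norm used in \cite{HLT} contains one-sided traces in place of a jump. We treat it in Corollary~\ref{trace}, under a dual regularity hypothesis. Our lower bound also shows that the gap term stated in \cite{HLT} cannot hold uniformly in $u$ when $l=p=2$; see Remark~\ref{correction}.

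We now turn to other related techniques. High-order couplings across gaps have been built by extending the polynomials of the adjacent elements, an idea that goes back to \cite{BDT}. Cheung et al.\ \cite{CPBG} treat gaps of width $O(h^2)$, and Solano et al.\ \cite{STNP} gaps at most of order $h$. The closest method to ours is the Gap-SBM of Collins et al.\ \cite{GapSBM}. It extends the discrete functions into a boundary gap of width $O(h)$, integrates the variational form there without new unknowns, and converges optimally. A multipatch IgA version is described in \cite{GapIGA}; see also \cite{JLL} for CAD surfaces. To our knowledge, all earlier optimal-order estimates without unknowns in the gap require $d_g\lesssim h$. The obstacle is that extending an element polynomial can amplify it by $(d_g/h)^k$. A wide gap can of course be covered by an additional patch, as in \cite{ABPW}, at the price of about $d_gh^{-d}$ new unknowns. Our lower bound $d_g^\sigma$ applies to that approach too, if $f$ is unknown in the gap.

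We borrow the integration of extended functions over the gap from \cite{GapSBM}. Our extrapolation is in the spirit of the reflection of Hestenes \cite{Hes}. Polynomial dependence on the transversal variable is classical in dimension reduction \cite{VB}, and our weight $1/(h+g)$, with $g$ the local gap width, is modelled on the treatment of Robin conditions in \cite{JS}. The lower bound uses the standard symmetry argument of optimal recovery; see \cite{BBCDDP} for that point of view in the case of missing boundary data.

Section~2 fixes the notation and describes the gap. Section~3 introduces the scheme, proves its stability and estimates the remainder terms. The error estimates follow in Section~4. Section~5 contains the test problems that give the lower bound, and Section~6 lists open questions.

\section{Preliminaries, notation and description of the gap}

We write $p'$ for the conjugate exponent of $p$, $\mathbb P_m$ for the polynomials of total degree at most $m$, and $D^aw$ for the tensor of derivatives of order $a$. The norm of $L^2(\R^d)$ is $\|\cdot\|$. The notation $A\lesssim B$ means $A\le CB$, and $A\sim B$ means $A\lesssim B\lesssim A$. Constants may depend on $k,l,p,\rho$, on the subdomains, and on the constants in Assumptions~\ref{A2} and~\ref{A3}. They never depend on $h$ or $d_g$.

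\subsection{Weak formulation}

Let the bounded Lipschitz domain $\Omega$ be split into two disjoint Lipschitz domains $\Omega_1,\Omega_2$. Set $F=\partial\Omega_1\cap\partial\Omega_2$ and $\Gamma_i=\partial\Omega_i\cap\partial\Omega$, and let $\rho=\rho_i$ in $\Omega_i$. The weak solution $u\in H^1(\Omega)$ of \eqref{pde} has trace $u_D$ and satisfies $\int_\Omega\rho\nabla u\cdot\nabla\phi=\int_\Omega f\phi$ for all $\phi\in C_0^\infty(\Omega)$.

\begin{assume}\label{A1}
We have $f\in L^p(\Omega)$ and $u_i=u|_{\Omega_i}\in W^{l,p}(\Omega_i)$, where $l\ge2$ is an integer, $1<p\le2$, and $\delta>0$.
\end{assume}

This is the range of $(l,p)$ considered in \cite{HLT}. We set
\[
\|u\|_{l,p}=\sum_i\|u_i\|_{W^{l,p}(\Omega_i)},\qquad \sigma_0=l-1-\frac1p>0,\qquad \sigma=\min\{\sigma_0,\delta\}.
\]
Note that $\sigma=\sigma_0$ unless $d=3$ and $p<4/3$. We denote by $U_i\in W^{l,p}(\R^d)$ the Stein extension of $u_i$ \cite{Stein}, so that $\|U_i\|_{W^{l,p}(\R^d)}\lesssim\|u\|_{l,p}$.

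\subsection{The gap region}

Let $\omega=(0,1)^{d-1}$. The gap is described by straight segments that cross the interface.

\begin{assume}\label{A2}
There are Lipschitz maps $\varphi,\nu:\overline\omega\to\R^d$ with $\varphi(\overline\omega)=F$ and $|\nu|=1$ such that $X(y,t)=\varphi(y)+t\nu(y)$ is bi-Lipschitz on $\overline\omega\times[-T,T]$ for some $0<T\le1/2$. The gap profiles $g_1,g_2\ge0$ are Lipschitz on $\overline\omega$ and vanish on $\partial\omega$. With $g=g_1+g_2$ and $d_g=\max g$, we have $3d_g\le T$ and
\begin{equation}\label{room}
X_i(y,t):=X(y,(-1)^it)\in\Omega_i\qquad\text{for }0<t<3g(y).
\end{equation}
\end{assume}

We put $x_i(y,\tau)=X_i(y,\tau g_i(y))$ and $S_{i,\tau}=x_i(\omega,\tau)$. The two parts of the gap and the two patches are
\[
G_i=\{X_i(y,t):y\in\omega,\ 0<t<g_i(y)\},\qquad \Omega_i^*=\Omega_i\setminus\overline{G_i},
\]
and $\Omega_g=G_1\cup G_2$ up to a null set. The face of $\Omega_i^*$ next to the gap is $F_i=S_{i,1}$.

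In \cite{HLT}, $F$ is planar, $\nu$ is its normal, $g_1=0$, and $g_2=d_g\zeta$ with a fixed spline $\zeta$. Condition \eqref{room} only asks for room for the extrapolation nodes. In that setting it holds for small $d_g$ as soon as $\dist(\varphi(y),\partial\Omega)\gtrsim\dist(y,\partial\omega)$.

Our analysis uses a local length. Let $\hbar_0(y)=h+g(y)$ and define
\[
\hbar(X(y,t))=h+3g(y)-|t|\quad\text{if }|t|<3g(y),\qquad \hbar=h\quad\text{elsewhere in }\R^d .
\]
The set $X(\{|t|<3g\})$ is open and contained in $\Omega$, and $\hbar-h$ vanishes on its boundary. Hence $\hbar$ is uniformly Lipschitz on $\R^d$, and
\begin{equation}\label{hbar}
h\le\hbar\le H:=h+3d_g,\qquad \hbar=h\ \text{ on }\partial\Omega,\qquad
\hbar_0(y)\le\hbar(X(y,t))\le3\hbar_0(y)\ \text{ for }|t|\le2g(y).
\end{equation}

\subsection{B-spline spaces}

Each patch is the image of $(0,1)^d$ under a B-spline map $\Phi_i$, which takes one face to $F_i$ and the others to $\Gamma_i$. Let $V_{h,i}$ be the push-forward of a space of continuous tensor-product splines of degree $k\ge1$, and let $V_h=V_{h,1}\times V_{h,2}$. The two meshes need not match. We denote the elements by $K$ and their support extensions by $D_K$.

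\begin{assume}\label{A3}
The meshes are quasi-uniform with size $\sim h\le1/2$. The maps $\Phi_i$ are uniformly bi-Lipschitz and smooth on each closed element. There are quasi-interpolants $\Pi_i$ with values in $V_{h,i}$ such that, for $v\in V_{h,i}$ and $a=0,1,2$,
\begin{equation}\label{spline}
\|\nabla v\|_{L^\infty(K)}\lesssim h^{-d/2}\|\nabla v\|_{L^2(K)},\qquad
\|w-\Pi_iw\|_{H^a(K)}\lesssim h^{k+1-a}\|w\|_{H^{k+1}(D_K)} .
\end{equation}
\end{assume}

These are the standard estimates of IgA. They hold for refinements of the spline space of the geometry, with constants that depend on elementwise bounds for the derivatives of $\Phi_i$; see \cite{BBCHS,BBSV}. On element boundaries, $|\nabla v|$ denotes the largest one-sided value.

\subsection{Jumps, norms and traces}

Let $\Sigma=F\cup\partial\Omega$, and let $n$ be the unit normal that points out of $\Omega_1$ on $F$ and out of $\Omega$ on $\partial\Omega$. For a pair $w=(w_1,w_2)$ we set
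\[
\jump w=w_1-w_2,\quad q(w)=\tfrac12(\rho_1\nabla w_1+\rho_2\nabla w_2)\cdot n\ \text{ on }F,\qquad
\jump w=w,\quad q(w)=\rho\nabla w\cdot n\ \text{ on }\partial\Omega .
\]
The solution $u$ and its normal flux are continuous across $F$. Green's formula therefore gives, for every $w$ that is Lipschitz on each $\Omega_i$,
\begin{equation}\label{green}
a(u,w)-\int_\Sigma q(u)\jump w=\int_\Omega fw,\qquad
a(u,w):=\sum_i\int_{\Omega_i}\rho_i\nabla u\cdot\nabla w .
\end{equation}
We use the norms
\[
\|w\|_{dG}^2=a(w,w)+h^{-1}\|\jump w\|_{L^2(\Sigma)}^2,\qquad
|w|_{h,S}=h^{-1/2}\|w\|_{L^2(S)}+h^{1/2}\|\nabla_Sw\|_{L^2(S)} .
\]
Here $\nabla_S$ is the tangential gradient, taken face by face. The dG norm includes the energy in the gap. By Friedrichs' inequality, $\|w\|_{H^1(\Omega_i)}\lesssim\|w\|_{dG}$.

The faces have dimension at most two, and $2\le p'<\infty$. Sobolev's inequality on pieces of diameter $\sim h$, summed by means of $\ell^2\subset\ell^{p'}$, gives
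\begin{equation}\label{sob}
\|w\|_{L^{p'}(\Sigma)}\lesssim h^{\frac12-(d-1)(\frac1p-\frac12)}|w|_{h,\Sigma}=h^{\delta-\sigma_0}|w|_{h,\Sigma}.
\end{equation}

Let $S$ be $\partial\Omega_i$ or $S_{i,\tau}$ with $0\le\tau\le2$. Then $\|w\|_{L^1(S)}\lesssim\|w\|_{W^{1,1}(\R^d)}$. For $S_{i,\tau}$ this follows, with a uniform constant, by integration along $t\mapsto X(y,t)$. We need three consequences, for $0<\epsilon\le1$, $1\le r<\infty$ and fixed $c>0$:
\begin{align}
\|w\|_{L^r(S)}&\lesssim\epsilon^{-1/r}\big(\|w\|_{L^r(\R^d)}+\epsilon\|\nabla w\|_{L^r(\R^d)}\big),\label{T1}\\
\|w\|_{L^2(S\cap\overline K)}&\lesssim h^{-1/2}\big(\|w\|_{L^2(K)}+h\|\nabla w\|_{L^2(K)}\big),\label{T2}\\
\int_{\dist(x,S)<ch}|w|\,dx&\lesssim h\|w\|_{W^{1,1}(\R^d)}.\label{T3}
\end{align}
For \eqref{T1}, apply the $L^1$ inequality to $|w|^r$. For \eqref{T2}, extend $w$ from $K$ with scaled bounds and use \eqref{T1} with $\epsilon=h$. For \eqref{T3}, integrate the $L^1$ inequality for $w(\cdot+z)$ over $|z|<2ch$. Each point of the strip is within distance $2ch$ of a part of $S$ of measure $\gtrsim h^{d-1}$, which gives the claim.

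\section{The problem on the patches}

We fix an integer $m\ge1$, the degree of the extrapolation. Throughout this section the generic constants are independent of $m$.

\subsection{Extrapolating into the gap}

Let $L_0,\dots,L_m$ be the Lagrange polynomials of the nodes $\tau_j=1+j/m\in[1,2]$. For a function $v$ on $\overline{\Omega_i^*}$, we set $E_iv=v$ on the patch and
\begin{equation}\label{E}
(E_iv)(x_i(y,\tau))=\sum_{j=0}^mL_j(\tau)\,v(x_i(y,\tau_j)),\qquad0\le\tau\le1 .
\end{equation}
The segments are straight, so $E_i$ reproduces $\mathbb P_m(\R^d)$. We also apply $E_i$ to the components of $\nabla v$. At a node on an element boundary, the gradient is taken from a fixed adjacent element.

Let $\Lambda=\sum_j(\|L_j\|_{L^\infty(0,1)}+\|L_j'\|_{L^\infty(0,1)})\ge1$. On $[0,1]$ we have $|L_j|\le|L_j(0)|\le\binom{2m}m\binom mj$. Together with Markov's inequality this gives
\begin{equation}\label{Lambda}
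\Lambda\le3m^28^m .
\end{equation}
We define a probability measure $\mu$ on $[1,2]$ and an averaging operator by
\[
\Lambda\mu=\sum_j\|L_j\|_{L^\infty(0,1)}\delta_{\tau_j}+\sum_j\|L_j'\|_{L^\infty(0,1)}\,d\tau,\qquad
M_iw(y)=\int_1^2|w|(x_i(y,\tau))\,d\mu(\tau),
\]
where $\delta_{\tau_j}$ is the Dirac mass. By Minkowski's inequality, a weighted $L^2(\omega)$ norm of $M_iw$ is bounded by the supremum of the corresponding norms of $w$ on the surfaces $S_{i,\tau}$, $1\le\tau\le2$.

\begin{lemma}\label{ext}
Let $v$ be the sum of a smooth function and a function from $V_{h,i}$. Then $E_iv$ is Lipschitz on $\Omega_i$. For almost every $y$, on the segment $x_i(y,[0,1])$,
\[
|E_iv|\le\Lambda M_iv,\qquad
|E_i\nabla v|+|\nabla_y(E_iv\circ\varphi)|\lesssim\Lambda M_i\nabla v,\qquad
|\nabla E_iv|\lesssim\Lambda M_i\nabla v\ \text{ in }G_i .
\]
For smooth $v$, the exceptional set does not depend on $v$.
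\end{lemma}

\begin{proof}
The bounds for $E_iv$ and $E_i\nabla v$ follow from the definition of $\mu$. Put $v_j(y)=v(x_i(y,\tau_j))$. The maps $x_i(\cdot,\tau)$ are uniformly Lipschitz and $|\nu|=1$, so
\[
|\nabla_yv_j|\lesssim|\nabla v|(x_i(y,\tau_j)),\qquad
|v_j-v_0|\le g_i\int_1^2|\nabla v|(x_i(y,\tau))\,d\tau .
\]
The first inequality bounds the gradient of $E_iv\circ\varphi=\sum_jL_j(0)v_j$. In $G_i$, write $\hat v(y,t)=E_iv(X_i(y,t))$ and $\tau=t/g_i$. Since $\sum_jL_j'=0$,
\[
\partial_t\hat v=\sum_jL_j'(\tau)\frac{v_j-v_0}{g_i},\qquad
\nabla_y\hat v=\sum_jL_j(\tau)\nabla_yv_j-\tau\,\partial_t\hat v\,\nabla g_i .
\]
As $X$ is bi-Lipschitz, the bound for $\nabla E_iv$ follows. The function $E_iv$ is continuous across $F_i$ because $\tau_0=1$, so it is Lipschitz. For smooth $v$, the computation is valid wherever $\varphi,\nu,g_i$ are differentiable.
\end{proof}

For $v=(v_1,v_2)\in V_h$, the two extrapolations differ on $F$ by
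\[
J(v)=(E_1v_1-E_2v_2)\circ\varphi .
\]
We absorb a part of this mismatch in the gap. Set $\tilde v=v_i$ on $\Omega_i^*$, and
\begin{equation}\label{tilde}
\tilde v=E_iv_i+(-1)^i\,\frac{g_i(y)-t}{\hbar_0(y)}\,J(v)(y)\qquad\text{at }X_i(y,t)\in G_i .
\end{equation}
Then $\tilde v$ is Lipschitz on each $\Omega_i$. Identifying $F$ with $\overline\omega$ through $\varphi$, we have on $F$
\begin{equation}\label{jump}
\jump{\tilde v}=\frac h{\hbar_0}J(v),\qquad
|\nabla_y\jump{\tilde v}|\lesssim|\nabla_yJ(v)|+h^{-1}|\jump{\tilde v}| .
\end{equation}
Where the gap is wide, $\tilde v$ is almost continuous. Where it closes, $\jump{\tilde v}$ is the usual dG jump. The numerical flux is
\[
q_h(v)=\tfrac12(\rho_1E_1\nabla v_1+\rho_2E_2\nabla v_2)\cdot n\ \text{ on }F,\qquad q_h(v)=q(v)\ \text{ on }\partial\Omega .
\]

The source need not have point values, so we extrapolate it from moments. Let $f^e=f$ on the patches. For $0<\tau<1$, let $f^e(x_i(y,\tau))$ be the value at $\tau$ of the $L^2(1,2)$-projection of $f(x_i(y,\cdot))$ onto $\mathbb P_m$. This also reproduces $\mathbb P_m(\R^d)$. The Legendre polynomial of degree $j$ is bounded by $6^j$ on $[-3,3]$, and therefore
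\begin{equation}\label{fe}
|f^e(x_i(y,\tau))|\le\Lambda'\int_1^2|f(x_i(y,\tau'))|\,d\tau',\qquad\Lambda'=(m+1)^26^m .
\end{equation}

\subsection{The dG IgA problem}

For a penalty parameter $\eta$ and $v,w\in V_h$, define
\begin{align*}
B_h(v,w)&=a(\tilde v,\tilde w)-\int_\Sigma\big(q_h(v)\jump{\tilde w}+q_h(w)\jump{\tilde v}\big)+\frac\eta h\int_\Sigma\jump{\tilde v}\jump{\tilde w},\\
F_h(w)&=\int_\Omega f^e\tilde w+\int_{\partial\Omega}u_D\Big(\frac\eta hw-q_h(w)\Big).
\end{align*}
The discrete solution $u_h\in V_h$ is determined by
\begin{equation}\label{scheme}
B_h(u_h,w)=F_h(w)\qquad\text{for all }w\in V_h .
\end{equation}
It depends on $f$ only through its values on the patches. We denote by $u_h^\circ$ the solution obtained when $f^e$ is replaced by $f$. All integrals are assumed to be evaluated exactly.

\begin{remark}
In the gap, $\tilde v$ is a polynomial in $\tau$ whose coefficients are determined by the nodal values in \eqref{E}. The integration in $\tau$ can thus be done beforehand, and the gap contributes only integrals over $\omega$. If $F$ is planar and $\nu$ is constant, a Gauss rule with $m+1$ points does this exactly. Each surface $S_{i,\tau_j}$ meets the support of a B-spline in a set of diameter $O(h)$. The matrix is therefore symmetric with $O(m^2)$ entries per row, whatever $d_g/h$ is. For $d_g=0$, \eqref{scheme} is the symmetric interior penalty method.
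\end{remark}

\begin{lemma}\label{stab}
There is a constant $C_0$ such that, for all $v\in V_h$,
\begin{equation}\label{dtrace}
h^{1/2}\|q_h(v)\|_{L^2(\Sigma)}\le C_0\Lambda\,a(\tilde v,\tilde v)^{1/2},\qquad
|\jump{\tilde v}|_{h,\Sigma}\lesssim\Lambda\|\tilde v\|_{dG}.
\end{equation}
If $\eta\ge\eta_0:=1+2C_0^2\Lambda^2$, then $B_h(v,v)\ge\frac12\|\tilde v\|_{dG}^2$, and \eqref{scheme} has a unique solution.
\end{lemma}

\begin{proof}
Let $S$ be $\Gamma_i$ or $S_{i,\tau}$ with $1\le\tau\le2$. It meets each closed element in a set of measure $\lesssim h^{d-1}$. By \eqref{spline}, $h^{1/2}\|\nabla v_i\|_{L^2(S)}\lesssim\|\nabla v_i\|_{L^2(\Omega_i^*)}$. The same bound then holds for $h^{1/2}\|M_i\nabla v_i\|_{L^2(\omega)}$. Lemma~\ref{ext} and \eqref{jump} give \eqref{dtrace}. With $A^2=a(\tilde v,\tilde v)$ and $B^2=h^{-1}\|\jump{\tilde v}\|_{L^2(\Sigma)}^2$, we find
\[
B_h(v,v)\ge A^2-2C_0\Lambda AB+\eta B^2\ge\tfrac12A^2+B^2 .\qedhere
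\]
\end{proof}

From now on $\eta\ge\eta_0$. For $z,w\in V_h$, formula \eqref{green} yields
\begin{equation}\label{erreq}
\begin{split}
B_h(u_h-z,w)={}&a(u-\tilde z,\tilde w)-\int_\Sigma(q(u)-q_h(z))\jump{\tilde w}-\int_\Sigma q_h(w)\jump{u-\tilde z}\\
&+\frac\eta h\int_\Sigma\jump{u-\tilde z}\jump{\tilde w}+\int_{\Omega_g}(f^e-f)\tilde w .
\end{split}
\end{equation}
For $u_h^\circ$ the last term is absent. We introduce the remainders
\[
\mathcal Q(z)=\sup_{0\ne w\in V_h}\frac{|\int_\Sigma(q(u)-q_h(z))\jump{\tilde w}|}{\|\tilde w\|_{dG}},\qquad
\mathcal F=\sup_{0\ne w\in V_h}\frac{|\int_{\Omega_g}(f-f^e)\tilde w|}{\|\tilde w\|_{dG}} .
\]
Apply \eqref{erreq} to $u_h^\circ$ with $w=u_h^\circ-z$, and use Lemma~\ref{stab} and $C_0\Lambda\le\eta$. This gives the first of the following bounds; the second follows directly from coercivity:
\begin{equation}\label{strang}
\|u-\tilde u_h^\circ\|_{dG}\le7\eta\|u-\tilde z\|_{dG}+2\mathcal Q(z)\quad\text{for all }z\in V_h,\qquad
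\|\tilde u_h-\tilde u_h^\circ\|_{dG}\le2\mathcal F .
\end{equation}

\subsection{Estimates of the remainder terms}

\begin{lemma}\label{data}
If $m\ge l-3$, then $\mathcal F\lesssim\Lambda'd_g^{\,\sigma}\|u\|_{l,p}$.
\end{lemma}

\begin{proof}
Let $r=p$ if $d=2$, and $r=\max\{p,6/5\}$ if $d=3$. If $l=2$, then $r=p$ because $\delta>0$. In all cases $W^{l-2,p}$ embeds in $L^r$.

Partition $\omega$ into cubes $Q$ of side $\sim d_g$. The sets $X_i(Q\times(0,2d_g))$ lie in balls $B_Q$ of radius $\sim d_g$ with bounded overlap. Let $f_i=-\rho_i\Delta U_i$, which equals $f$ in $\Omega_i$. By \eqref{fe}, polynomial reproduction and the Bramble--Hilbert lemma,
\[
\|f-f^e\|_{L^r(G_i\cap X_i(Q\times(0,d_g)))}\lesssim\Lambda'\inf_{P\in\mathbb P_{l-3}}\|f_i-P\|_{L^r(B_Q)}
\lesssim\Lambda'd_g^{\,l-2-\frac dp+\frac dr}|f_i|_{W^{l-2,p}(B_Q)},
\]
where $\mathbb P_{-1}=\{0\}$. Since $r\ge p$, summation gives
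\begin{equation}\label{fLr}
\|f-f^e\|_{L^r(G_i)}\lesssim\Lambda'd_g^{\,l-2-\frac dp+\frac dr}\|u\|_{l,p}.
\end{equation}
Next, extend $w\in H^1(\Omega_i)$ to $H^1(\R^d)$. Its traces on the surfaces $X(\omega,t)$ are uniformly bounded in $L^{r'}$ if $d=2$, or if $d=3$ and $r'\le4$. In these cases $r=p$, and integration in $t$ gives
\[
\|w\|_{L^{r'}(G_i)}\lesssim d_g^{1/r'}\|w\|_{H^1(\Omega_i)} .
\]
If $d=3$ and $4<r'\le6$, we interpolate between this bound for the exponent $4$ and the embedding $H^1\subset L^6$. The factor becomes $d_g^{3/r'-1/2}$. H\"older's inequality and \eqref{fLr} now give the power $d_g^{\sigma_0}$ in the first case and $d_g^\delta$ in the second.
\end{proof}

We next approximate a pair $W=(W_1,W_2)$ of smooth functions on $\R^d$ whose derivatives all lie in $L^2$. Let $P_{i,y}\in\mathbb P_m$ be the Taylor polynomial of $W_i$ at $\varphi(y)$, and set
\begin{gather*}
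R_i(y)=\max_{0\le t\le2g_i(y)}|\nabla(W_i-P_{i,y})(X_i(y,t))|,\\
\begin{split}
\mathcal A(W)={}&\sum_i\Big(h^k\|W_i\|_{H^{k+1}(\R^d)}+h^k\|\hbar D^{k+2}W_i\|+\|\hbar_0^{1/2}R_i\|_{L^2(\omega)}\Big)\\
&+\|\hbar^{-1/2}\jump W\|_{L^2(F)}+\|\hbar^{1/2}\nabla_F\jump W\|_{L^2(F)} .
\end{split}
\end{gather*}

\begin{lemma}\label{smooth}
The function $z=(\Pi_1W_1,\Pi_2W_2)$ satisfies
\[
\sum_i\|\nabla(W_i-\tilde z)\|_{L^2(\Omega_i)}+|W-z|_{h,\partial\Omega}+|\jump{\tilde z}|_{h,F}
+h^{1/2}\|q(W)-q_h(z)\|_{L^2(\Sigma)}\lesssim\Lambda\,\mathcal A(W).
\]
\end{lemma}

\begin{proof}
Let $e_i=W_i-z_i$ on $\Omega_i^*$. The contributions of the patches and of $\partial\Omega$ are bounded by $h^k\sum_i\|W_i\|_{H^{k+1}}$, by \eqref{spline} and \eqref{T2}.

Let $S=S_{i,\tau}$ with $1\le\tau\le2$. The function $\hbar$ is Lipschitz and at least $h$, so its values on any $D_K$ are comparable. We sum \eqref{T2} and \eqref{spline} over the elements that meet $S$, and then apply \eqref{T3} to $\hbar|D^aW_i|^2$:
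\begin{equation}\label{surf}
\begin{split}
\int_S\hbar\,\big(h^{-2}e_i^2+|\nabla e_i|^2\big)
&\lesssim h^{2k-1}\sum_{a\le k+1}\int_{\dist(x,S)<ch}\hbar|D^aW_i|^2\\
&\lesssim h^{2k}\big(\|W_i\|_{H^{k+1}}^2+\|\hbar D^{k+2}W_i\|^2\big).
\end{split}
\end{equation}
Put $N=\sum_i(R_i+M_i\nabla e_i+h^{-1}M_ie_i)$. By \eqref{surf} and \eqref{hbar},
\[
\|\hbar_0^{1/2}N\|_{L^2(\omega)}\lesssim\mathcal A(W).
\]

Let $\varepsilon_i=W_i-E_iz_i$. For fixed $y$ and $P=P_{i,y}$, polynomial reproduction gives
\[
\varepsilon_i=(W_i-P)-E_i(W_i-P)+E_ie_i ,
\]
and the same identity holds for $\nabla W_i-E_i\nabla z_i$ with gradients in place of the functions. On $x_i(y,[0,2])$ we have $|\nabla(W_i-P)|\le R_i$ and $|W_i-P|\le2g_iR_i$. Lemma~\ref{ext} therefore shows, on $x_i(y,[0,1])$, that
\begin{equation}\label{point}
\hbar_0^{-1}|\varepsilon_i|+|\nabla_y(\varepsilon_i\circ\varphi)|+|\nabla W_i-E_i\nabla z_i|\lesssim\Lambda N,\qquad
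|\nabla\varepsilon_i|\lesssim\Lambda N\ \text{ in }G_i .
\end{equation}
Since $g_i\le\hbar_0$ and $h\le\hbar_0$, this bounds $\|\nabla\varepsilon_i\|_{L^2(G_i)}$ and $h^{1/2}\|q(W)-q_h(z)\|_{L^2(F)}$ by $C\Lambda\mathcal A(W)$.

Finally, $J=J(z)=\jump W-(\varepsilon_1-\varepsilon_2)$ on $F$. By \eqref{point} and \eqref{hbar},
\[
I:=\int_\omega\big(\hbar_0^{-1}J^2+\hbar_0|\nabla_yJ|^2\big)\lesssim\Lambda^2\mathcal A(W)^2 .
\]
The factor $(g_i-t)/\hbar_0$ in \eqref{tilde} lies in $[0,1]$ and has gradient $O(1/\hbar_0)$. The energy of the correction in \eqref{tilde} is thus $\lesssim I$. By \eqref{jump}, also $|\jump{\tilde z}|_{h,F}^2\lesssim I$.
\end{proof}

\section{Error estimates}

Up to and including Corollary~\ref{trace}, the constants may depend on $m$ and $\eta$, and we assume $m\ge l-1$. In particular, $m\ge\delta$.

Under Assumption~\ref{A1} the solution is too rough to be inserted in Lemma~\ref{smooth}. Smoothing it at the single scale $H$ would spoil the penalty terms on $\partial\Omega$ and at the places where the gap closes. We therefore smooth at the variable scale $\hbar$.

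\begin{lemma}\label{reg}
Let $\|u\|_{l,p}=1$. There is a smooth pair $W$ with the following properties.
\begin{enumerate}
\item[(a)] $\|\nabla(u_i-W_i)\|_{L^2(\Omega_i)}+\|\hbar^{-1/2}(u_i-W_i)\|_{L^2(\partial\Omega_i)}\lesssim H^\delta$.
\item[(b)] On $\partial\Omega_i$ we have $\nabla(u_i-W_i)=\mathbf a_i+\mathbf b_i$, where $h^{1/2}\|\mathbf a_i\|_{L^2(\partial\Omega_i)}\lesssim H^\delta$ and $\|\mathbf b_i\|_{L^p(\partial\Omega_i)}\lesssim h^{\sigma_0}$.
\item[(c)] $\mathcal A(W)\lesssim h^k+H^\delta$.
\end{enumerate}
For $p=2$, the statement also holds for real $l>3/2$.
\end{lemma}

\begin{proof}
\emph{Construction.} Let $U_i=\sum_{j\ge0}U_{i,j}$ be a Littlewood--Paley decomposition, and put $s_j=2^{-j}$. Bernstein's inequalities \cite{BCD} give
\begin{equation}\label{bern}
\|D^aU_{i,j}\|_{L^r(\R^d)}\lesssim s_j^{\,l-a-\frac dp+\frac dr},\qquad a\ge0,\quad p\le r\le\infty .
\end{equation}
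Let $\chi_j$ be the indicator function of the $s_j$-neighbourhood of $\{\hbar\le s_j\}$, mollified at radius $s_j$. Then $|D^a\chi_j|\lesssim s_j^{-a}$, and
\[
\hbar\lesssim s_j\ \text{ on }\operatorname{supp}\chi_j,\qquad \hbar>s_j\ \text{ where }\chi_j\ne1 .
\]
Moreover, $\chi_j\equiv1$ if $s_j\ge H$, and $\chi_j\equiv0$ if $s_j<h$. Put $Y_{i,j}=\chi_jU_{i,j}$ and $Z_{i,j}=U_{i,j}-Y_{i,j}$, and define
\[
W_i=W_i^\flat+W_i^\sharp,\qquad W_i^\flat=\sum_{s_j\ge H}U_{i,j},\qquad W_i^\sharp=\sum_{h\le s_j<H}Y_{i,j}.
\]
Then $U_i-W_i=\sum_{s_j<H}Z_{i,j}$. By Leibniz' rule, $Y_{i,j}$ and $Z_{i,j}$ also satisfy \eqref{bern}. Together with \eqref{T1} for $\epsilon=s_j$, this shows that each $V\in\{U_{i,j},Y_{i,j},Z_{i,j}\}$ obeys
\begin{equation}\label{dyad}
\|D^aV\|\lesssim s_j^{1+\delta-a},\qquad
\|D^aV\|_{L^2(\partial\Omega_i)}\lesssim s_j^{\frac12+\delta-a},\qquad
\|\nabla V\|_{L^p(\partial\Omega_i)}\lesssim s_j^{\sigma_0}.
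\end{equation}

\emph{Proof of (a) and (b).} Since $\hbar>s_j$ where $Z_{i,j}\ne0$, the term $Z_{i,j}$ contributes $O(s_j^\delta)$ to both norms in (a). The sum over $s_j<H$ is $O(H^\delta)$. For (b), take $\mathbf a_i=\sum_{h\le s_j<H}\nabla Z_{i,j}$ and $\mathbf b_i=\sum_{s_j<h}\nabla U_{i,j}$. The bounds follow from \eqref{dyad} and from $h^{1/2}s_j^{\delta-1/2}\le s_j^\delta$ for $s_j\ge h$.

\emph{Volume terms in (c).} The embedding $W^{l,p}(\R^d)\subset H^{1+\delta}(\R^d)$ and the frequency localization of $W_i^\flat$ give the first of the estimates
\[
\|W_i^\flat\|_{H^a}\lesssim1+H^{1+\delta-a},\qquad
\|\hbar^{a-1}D^aW_i^\sharp\|\lesssim H^\delta\quad(a\ge1),\qquad \|W_i^\sharp\|\lesssim H^{\delta}.
\]
The other two follow from \eqref{dyad} and $\hbar\lesssim s_j$ on $\operatorname{supp}Y_{i,j}$. Since $h\le\hbar\le H\le1$ and $m\ge\delta$, we obtain
\[
h^k\|W_i\|_{H^{k+1}}+h^k\|\hbar D^{k+2}W_i\|\lesssim h^k+H^\delta,\qquad
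\|\hbar^mD^{m+1}W_i\|\lesssim H^\delta .
\]
Taylor's formula and the Cauchy--Schwarz inequality give
\[
R_i(y)^2\lesssim g_i^{2m-1}\int_0^{2g_i}|D^{m+1}W_i(X_i(y,t))|^2\,dt .
\]
Hence $\|\hbar_0^{1/2}R_i\|_{L^2(\omega)}\lesssim\|\hbar^mD^{m+1}W_i\|\lesssim H^\delta$ by \eqref{hbar}.

\emph{Interface terms in (c).} As $\jump u=0$ on $F$, part (a) bounds $\|\hbar^{-1/2}\jump W\|_{L^2(F)}$. By \eqref{dyad},
\[
\|\hbar^{1/2}\nabla W_i^\sharp\|_{L^2(F)}\lesssim\sum_{s_j<H}s_j^\delta\lesssim H^\delta .
\]
It remains to show that $\psi=\nabla_F(W_1^\flat-W_2^\flat)$ satisfies $\|\psi\|_{L^2(F)}\lesssim H^{\delta-1/2}$. The tangential gradients of $u_1$ and $u_2$ agree on $F$, so
\[
\psi=-\sum_{s_j<H}\nabla_F(U_{1,j}-U_{2,j}).
\]
If $\delta>1/2$, the claim follows by summing the second bound in \eqref{dyad}. If $\delta\le1/2$, the third bound gives $\|\psi\|_{L^p(F)}\lesssim H^{\sigma_0}$. From the definition of $\psi$ and \eqref{bern}, we also have
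\[
\|\psi\|_{L^\infty(F)}\lesssim\sum_{s_j\ge H}s_j^{\delta-d/2}\lesssim H^{\delta-d/2}.
\]
Therefore $\|\psi\|_{L^2}\le\|\psi\|_{L^p}^{p/2}\|\psi\|_{L^\infty}^{1-p/2}\lesssim H^{\delta-1/2}$.

The proof uses $\delta>0$ and $\sigma_0>0$, but not the integrality of $l$. This gives the last assertion.
\end{proof}

\begin{lemma}\label{approx}
Let $\mathcal E=(h^k+H^\delta)\|u\|_{l,p}$. There is $z\in V_h$ such that
\begin{equation}\label{app1}
\|u-\tilde z\|_{dG}\lesssim\mathcal E,\qquad
\Big|\int_\Sigma(q(u)-q_h(z))\,w\Big|\lesssim\mathcal E\,|w|_{h,\Sigma}
\end{equation}
for all $w$ that are in $H^1$ on each face of $\Sigma$. If $p=2$, then real $l>3/2$ is allowed. If $p=2$ and $u_D=0$, then also
\begin{equation}\label{app2}
h^{1/2}\|q(u)-q_h(z)\|_{L^2(\Sigma)}+|\jump{\tilde z}|_{h,\Sigma}\lesssim\mathcal E .
\end{equation}
\end{lemma}

\begin{proof}
Let $\|u\|_{l,p}=1$. Take $W$ from Lemma~\ref{reg} and $z$ from Lemma~\ref{smooth}. On $F$ we have $\jump{u-\tilde z}=-\jump{\tilde z}$, and on $\partial\Omega$ we have $\hbar=h$. The first bound thus follows from Lemma~\ref{smooth} and parts (a) and (c) of Lemma~\ref{reg}.

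For the second bound, write $q(u)-q_h(z)=q(u-W)+(q(W)-q_h(z))$. The last difference and the terms $\mathbf a_i$ are treated by the Cauchy--Schwarz inequality. By \eqref{sob}, the terms $\mathbf b_i$ contribute at most $Ch^{\sigma_0}\|w\|_{L^{p'}(\Sigma)}\lesssim h^\delta|w|_{h,\Sigma}$.

If $p=2$, part (b) gives $h^{1/2}\|\nabla(u_i-W_i)\|_{L^2(\partial\Omega_i)}\lesssim H^\delta$. If also $u_D=0$, then $z=(z-W)+(W-u)$ on $\partial\Omega$, and \eqref{app2} follows.
\end{proof}

We are now ready for the main result.

\begin{theorem}\label{main}
Let Assumptions~\ref{A1}--\ref{A3} hold, and let $m\ge l-1$ and $\eta\ge\eta_0$. Then
\begin{align}
\|u-\tilde u_h\|_{dG}&\le C\big(h^{\min\{k,\delta\}}+d_g^{\,\sigma}\big)\|u\|_{l,p},\label{m1}\\
\|u-\tilde u_h^\circ\|_{dG}&\le C\big(h^{\min\{k,\delta\}}+d_g^{\,\delta}\big)\|u\|_{l,p},\label{m2}
\end{align}
where $\delta=l-1+\frac d2-\frac dp$ and $\sigma=\min\{l-1-\frac1p,\delta\}$. The constant $C$ is independent of $h$, $d_g$ and $u$.
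\end{theorem}

\begin{proof}
Take $z$ from Lemma~\ref{approx}. By \eqref{app1} and \eqref{dtrace}, $\mathcal Q(z)\lesssim\mathcal E$. Since $H^\delta\lesssim h^\delta+d_g^\delta$, the first bound in \eqref{strang} gives \eqref{m2}. The second bound in \eqref{strang}, Lemma~\ref{data} and $d_g^\delta\le d_g^\sigma$ then give \eqref{m1}.
\end{proof}

Table~\ref{tab} lists the gap sizes for which the optimal order is obtained. For example, with $k=2$, $d_g=h$ and a smooth solution, the order rises from $1/2$ to $2$. It remains $2$ for $d_g=h^{1/2}$ if $m\ge5$.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|}
\hline
piecewise regularity & $H^{k+1}$ & $H^l$, $l\ge k+1$ & $C^\infty$\\ \hline
$u_h$ & $\lambda\ge1+\frac1{2k-1}$ & $\lambda\ge k/(l-\frac32)$ & $\lambda>0$\\ \hline
$u_h^\circ$ & $\lambda\ge1$ & $\lambda\ge k/(l-1)$ & $\lambda>0$\\ \hline
\end{tabular}
\caption{Exponents $\lambda$ for which $d_g=h^\lambda$ gives order $k$. In the last column, $m$ depends on $\lambda$. The condition in \cite{HLT} is $\lambda\ge k+\frac12$.}
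\label{tab}
\end{table}

The norm used in \cite{HLT} is equivalent to
\[
\|w\|_*^2=\sum_i\big(\|\nabla w_i\|_{L^2(\Omega_i^*)}^2+h^{-1}\|w_i\|_{L^2(\partial\Omega_i^*)}^2\big).
\]
An interior penalty form does not control the one-sided traces with this weight, as is seen from a continuous function that does not vanish on $F$. We estimate them by duality.

\begin{corollary}\label{trace}
In the setting of Theorem~\ref{main}, let $d_g\le h$. Suppose that there is $s\in(3/2,2]$ with the following property: for every $\phi\in L^2(\Omega)$, the solution $\psi\in H_0^1(\Omega)$ of $-\operatorname{div}(\rho\nabla\psi)=\phi$ satisfies $\|\psi\|_{s,2}\lesssim\|\phi\|_{H^{s-2}(\Omega)}$. Then
\[
\|u-u_h^\circ\|_*\lesssim h^{\min\{k,\delta\}}\|u\|_{l,p},\qquad
\|u-u_h\|_*\lesssim\big(h^{\min\{k,\delta\}}+h^{-1/2}d_g^{\,\sigma}\big)\|u\|_{l,p}.
\]
\end{corollary}

\begin{proof}
Let $e=u-\tilde u_h^\circ$, and let $w\in V_h$ be the approximation of $\psi$ given by Lemma~\ref{approx}. Its error bound is $O(h^{s-1}\|\phi\|_{H^{s-2}})$. We test Green's formula for $\psi$ with $e$ and subtract \eqref{erreq} for $u_h^\circ$ with $z=u_h^\circ$:
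\[
\int_\Omega\phi e=a(e,\psi-\tilde w)-\int_\Sigma(q(\psi)-q_h(w))\jump e
+\int_\Sigma\Big(q(u)-q_h(u_h^\circ)-\frac\eta h\jump e\Big)\jump{\tilde w}.
\]
The second bound in \eqref{app1} also holds for $u_h^\circ$ in place of $z$. Indeed, \eqref{dtrace} and \eqref{m2} give $h^{1/2}\|q_h(z-u_h^\circ)\|_{L^2(\Sigma)}\lesssim\mathcal E$. Using \eqref{app1} and \eqref{app2} for $\psi$, we conclude that $\|e\|_{H^{2-s}(\Omega)}\lesssim h^{s-1}\mathcal E$.

Now pull $e$ back to the cube, extend it, and split its Fourier transform at the frequency $1/h$. Since $2-s<1/2$, this gives
\[
\|e\|_{L^2(F_i)}\lesssim h^{3/2-s}\|e\|_{H^{2-s}(\Omega_i^*)}+h^{1/2}\|e\|_{H^1(\Omega_i^*)}\lesssim h^{1/2}\mathcal E .
\]
This proves the first estimate. The second follows from $\|u_h-u_h^\circ\|_*\lesssim h^{-1/2}\mathcal F$ and Lemma~\ref{data}.
\end{proof}

In practice the gap is fixed by the geometric model, while the mesh is refined. For analytic solutions we can let $m$ grow.

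\begin{theorem}\label{fixed}
Let Assumptions~\ref{A2} and~\ref{A3} hold. Suppose that $u_i$ is the restriction of $W_i\in C_0^\infty(\R^d)$, and that $|D^aW_i(x)|\le K_0\,a!\,r_0^{-a}$ in the operator norm for all $a$ and all $x$ with $\dist(x,F)\le r_0$. Let $0<d_g<r_0/2000$, and choose
\[
\eta=\eta_0,\qquad m=\Big\lceil\frac{k\log(1/h)}{\log(r_0/(2d_g))}\Big\rceil,\qquad
\theta=\frac{\log1000}{\log(r_0/(2d_g))}<1 .
\]
Then $\|u-\tilde u_h\|_{dG}\le Ch^{k(1-\theta)}$, where $C$ depends on $u$ but not on $h$ or $d_g$.
\end{theorem}

\begin{proof}
Put $\gamma=2d_g/r_0$. We apply Lemma~\ref{smooth} to $W$ itself, for which $\jump W=0$ on $F$. Taylor's formula along the segments and \eqref{fe} give
\[
R_i\le C(m+1)\gamma^m,\qquad |f-f^e|\le C\Lambda'(m+3)^2\gamma^{m+1},
\]
with $C$ independent of $m$. Hence
\[
\|u-\tilde z\|_{dG}+\mathcal Q(z)\le C\Lambda\big(h^k+(m+1)\gamma^m\big),\qquad
\mathcal F\le C\Lambda'(m+3)^2\gamma^m .
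\]
By \eqref{strang}, \eqref{Lambda} and $\eta_0\le C\Lambda^2$, the error is at most $C\,1000^m(h^k+\gamma^m)$. Our choice of $m$ gives $\gamma^m\le h^k$ and $1000^m\le1000\,h^{-k\theta}$.
\end{proof}

\section{Test problems and lower bounds}

We show that \eqref{m1} cannot be improved. Let $\Omega=\omega\times(-1,1)$, with coordinates $(y,t)$ and interface $F=\overline\omega\times\{0\}$, and let $\Omega_1$ be the lower half. The coefficients $\rho_1,\rho_2>0$ are arbitrary. Take
\[
g_1=0,\qquad g_2=d_g\zeta,\qquad \zeta(y)=\prod_j4y_j(1-y_j).
\]
For $d=2$ this is the gap profile used in the experiments of \cite{HLT}. The patches are parametrized by $(y,t)\mapsto(y,t-1)$ and $(y,t)\mapsto(y,t+(1-t)g_2(y))$. Assumptions~\ref{A2} and~\ref{A3} hold uniformly for $d_g\le1/6$.

\begin{theorem}\label{lower}
In this geometry, let $(l,p)$ be as in Assumption~\ref{A1}, and let $d_g$ be sufficiently small. Let $\mathcal S$ be any map, linear or not, that assigns an element of $V_h$ to the data $(f|_{\Omega_1^*\cup\Omega_2^*},u_D)$. Then
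\[
\sup_{\|u\|_{l,p}\le1}\big\|\nabla\big(u-\mathcal S(f|_{\Omega_1^*\cup\Omega_2^*},u_D)\big)\big\|_{L^2(\Omega_1^*)}
\ge c\,\big(h^{\min\{k,\delta\}}+d_g^{\,\sigma}\big),
\]
where the supremum is over solutions of \eqref{pde} and $c>0$ is independent of $h$, $d_g$ and $\mathcal S$. The lower bound $c\,d_g^\sigma$ also holds if $\mathcal S$ takes arbitrary values in $H^1(\Omega_1^*)$.
\end{theorem}

The proof consists of the following three examples. The first two use sources $f\in C_0^\infty(G_2)$ and $u_D=0$. For such $f$, let $w\in H_0^1(\Omega)$ solve $-\Delta w=f/\rho_2$. Odd reflection in the faces of $\Omega$ and the periodic Calder\'on--Zygmund estimate give $\|w\|_{W^{l,p}(\Omega)}\lesssim\|f\|_{W^{l-2,p}}$. With $\kappa=(\rho_2-\rho_1)/(\rho_1+\rho_2)$, the solution of \eqref{pde} is
\[
u_1=(1+\kappa)w,\qquad u_2(y,t)=w(y,t)+\kappa w(y,-t).
\]
Indeed, $w$ is harmonic in $\Omega_1$ and $\rho_1(1+\kappa)=\rho_2(1-\kappa)$. Thus $\|u\|_{l,p}\lesssim\|f\|_{W^{l-2,p}}$. The solutions $u$ and $-u$ both present zero data to $\mathcal S$. For one of them, the error is at least $\|\nabla u\|_{L^2(\Omega_1)}$.

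\paragraph{Example 1: a layer in the gap.}
Fix nonzero, nonnegative functions $\psi\in C_0^\infty(\{y\in\omega:\zeta>1/2\})$ and $\vartheta\in C_0^\infty(0,1/2)$. Let
\[
f(y,t)=d_g^{\,l-2-1/p}\,\psi(y)\,\vartheta(t/d_g),
\]
so that $\|f\|_{W^{l-2,p}}\lesssim1$. Put $\hat w(t)=\int_\omega w(y,t)\prod_j\sin(\pi y_j)\,dy$, and define $\hat f$ in the same way. Then
\[
-\hat w''+(d-1)\pi^2\hat w=\hat f/\rho_2\ge0,\qquad\hat w(\pm1)=0,\qquad\int\hat f\,dt\sim d_g^{\sigma_0}.
\]
The Green function of this problem is bounded below by a positive constant on $[0,1/2]^2$. Hence $\hat w(0)\gtrsim d_g^{\sigma_0}$. Since $u=0$ at $t=-1$,
\[
\|\nabla u\|_{L^2(\Omega_1)}\ge\|u\|_{L^2(F)}\gtrsim d_g^{\sigma_0}.
\]
This gives the lower bound $d_g^\sigma$ unless $d=3$ and $p<4/3$.

\paragraph{Example 2: a concentrated source in the gap.}
Let $d=3$ and $x_0=(\frac12,\frac12,\frac{d_g}4)$. Fix a nonzero, nonnegative, radial $\vartheta\in C_0^\infty(\{|x|<1/8\})$, and let
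\[
f(x)=d_g^{\,l-2-3/p}\,\vartheta((x-x_0)/d_g).
\]
Again $f\in C_0^\infty(G_2)$ and $\|f\|_{W^{l-2,p}}\lesssim1$. The mass of $f/\rho_2$ is $M\sim d_g^{\,l+1-3/p}$. Outside the support of $f$, the function $w$ equals $M/(4\pi|x-x_0|)$ minus a function that is harmonic in $\Omega$ and has boundary values $O(M)$. The gradient of the latter is $O(M)$ near $x_0$. For small $d_g$ we therefore have $|\nabla w|\gtrsim Md_g^{-2}$ on $\Omega_1\cap\{|x-x_0|<d_g\}$, a set of volume $\sim d_g^3$. It follows that
\[
\|\nabla u\|_{L^2(\Omega_1)}\gtrsim Md_g^{-1/2}\sim d_g^{\,\delta},
\]
which covers the remaining case.

\paragraph{Example 3: the spline error.}
On $\Omega_1^*=\Omega_1$, the functions of $V_h$ are elementwise polynomials of degree $k$ in each variable. The function $u=y_1^{k+1}$ satisfies the interface conditions. By scaling, its distance from these polynomials in the $H^1$ seminorm is $\gtrsim h^k$. Now let $u$ be a fixed smooth bump, rescaled to one element of $\Omega_1$ and given the amplitude $h^{l-d/p}$. Then $\|u\|_{l,p}\lesssim1$, and the same distance is $\gtrsim h^{l-d/p+d/2-1}=h^\delta$. This completes the proof of Theorem~\ref{lower}.

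\begin{remark}\label{correction}
For $l=p=d=2$ and $d_g=h^\lambda$, the main theorem of the arXiv version of \cite{HLT} states a bound that is at most $C(h+h^{\lambda-1/2})\|u\|_{2,2}$. In Example~1 that scheme returns $u_h=0$, and its error is $\gtrsim h^{\lambda/2}\|u\|_{2,2}$. For $1<\lambda<2$, the stated bound therefore cannot hold with a constant independent of $u$. The exponent $\sigma=1/2$ given by Theorem~\ref{main} for this case is the correct one.
\end{remark}

\section{Conclusion and outlook}

When the source is known on the patches only, the best accuracy that can be guaranteed on a segmentation with a gap is $h^{\min\{k,\delta\}}+d_g^\sigma$. It is attained by a symmetric, sparse scheme on the original spline spaces, for gaps of any size relative to the mesh. The admissible gap width is thus determined by the regularity of the solution, and for smooth solutions it may be any positive power of $h$.

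Several questions remain. We have considered two patches, a known interface, and a gap that closes along its rim. Overlaps, and gaps that meet along patch edges, need further constructions. We have not studied quadrature errors or the dependence of the constants on $\rho_1/\rho_2$, and we report no computations. The constant $\Lambda$ grows exponentially with $m$, so moderate degrees will be preferable in practice. Finally, we do not know whether the loss $\theta$ in Theorem~\ref{fixed} is necessary for this scheme.

\begin{thebibliography}{99}
\bibitem{ABPW} P. Antolin, A. Buffa, R. Puppi and X. Wei, \emph{Overlapping multi-patch isogeometric method with minimal stabilization}, arXiv:1912.06400.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{BBCHS} Y. Bazilevs, L. Beir\~ao da Veiga, J. A. Cottrell, T. J. R. Hughes and G. Sangalli, \emph{Isogeometric analysis: approximation, stability and error estimates for $h$-refined meshes}, Math. Models Methods Appl. Sci. 16 (2006), 1031--1090.
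\bibitem{BBSV} L. Beir\~ao da Veiga, A. Buffa, G. Sangalli and R. V\'azquez, \emph{Mathematical analysis of variational isogeometric methods}, Acta Numer. 23 (2014), 157--287.
\bibitem{BBCDDP} P. Binev, A. Bonito, A. Cohen, W. Dahmen, R. DeVore and G. Petrova, \emph{Solving PDEs with incomplete information}, arXiv:2301.05540.
\bibitem{BDT} J. H. Bramble, T. Dupont and V. Thom\'ee, \emph{Projection methods for Dirichlet's problem in approximating polygonal domains with boundary-value corrections}, Math. Comp. 26 (1972), 869--879.
\bibitem{CPBG} J. Cheung, M. Perego, P. Bochev and M. Gunzburger, \emph{An optimally convergent coupling approach for interface problems approximated with higher-order finite elements}, arXiv:1710.01667.
\bibitem{GapSBM} J. H. Collins, K. Li, A. Lozinski and G. Scovazzi, \emph{Gap-SBM: a new conceptualization of the shifted boundary method with optimal convergence for the Neumann and Dirichlet problems}, arXiv:2508.09613.
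\bibitem{Hes} M. R. Hestenes, \emph{Extension of the range of a differentiable function}, Duke Math. J. 8 (1941), 183--192.
\bibitem{HLT} C. Hofer, U. Langer and I. Toulopoulos, \emph{Discontinuous Galerkin isogeometric analysis of elliptic diffusion problems on segmentations with gaps}, arXiv:1511.05715.
\bibitem{HLT2} C. Hofer, U. Langer and I. Toulopoulos, \emph{Discontinuous Galerkin isogeometric analysis on non-matching segmentation: error estimates and efficient solvers}, arXiv:1610.03634.
\bibitem{GapIGA} \emph{An immersed isogeometric approach to contact mechanics: Shifted Boundary Methods and local multipatch refinement}, arXiv:2612.36024, Section 2.5.
\bibitem{JLL} T. Jonsson, M. G. Larson and K. Larsson, \emph{Hybridized isogeometric method for elliptic problems on CAD surfaces with gaps}, arXiv:2210.01617.
\bibitem{JS} M. Juntunen and R. Stenberg, \emph{Nitsche's method for general boundary conditions}, Math. Comp. 78 (2009), 1353--1374.
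\bibitem{STNP} M. Solano, S. Terrana, N.-C. Nguyen and J. Peraire, \emph{An HDG method for dissimilar meshes}, IMA J. Numer. Anal. 42 (2022), 1665--1699.
\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
\bibitem{VB} M. Vogelius and I. Babu\v{s}ka, \emph{On a dimensional reduction method. I. The optimal selection of basis functions}, Math. Comp. 37 (1981), 31--46.
\end{thebibliography}

\end{document}
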